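\documentclass[aps,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Glassiness deep inside the easy phase of sparse matrix estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A replica computation for sparse rank-one matrix estimation found glassy states a few percent below the noise level $\D_{\rm alg}\approx\rho^2$ at which approximate message passing (AMP) starts to succeed, $\rho$ being the density of the signal. We study the same posterior measure rigorously and show that at small $\rho$ the effect is far larger. Exponentially many metastable states, uncorrelated with the signal, exist at arbitrarily low noise, and we determine their complexity to leading order. Collectively they are separated from the signal by an extensive free-energy barrier down to $\D=\exp[-(1+o(1))/(6\rho)]$, where the constant $6$ is sharp. We also treat heat-bath Monte Carlo from an arbitrary signal-independent start. For all small $\D\ge e^{-1/(100\rho)}$ it needs at least order $\ln^2N$ sweeps to find a signal of dimension $N$, whereas for $\D\ll\rho^2$ spectrally initialized AMP needs only $O(\ln N)$ matrix-vector products. On logarithmic time scales, Monte Carlo and AMP therefore have different thresholds.
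\end{abstract}

\maketitle

\section{Introduction}

In many inference problems there is a range of noise levels in which the data determine the signal, yet no efficient method is known to extract it. This hard phase ends at the threshold $\D_{\rm alg}$ of approximate message passing (AMP) \cite{LKZ}. Since posterior measures are commonly explored by Monte Carlo, one would like to know whether sampling has the same threshold, as early numerical work suggested \cite{DKMZ}.

Antenucci, Franz, Urbani and Zdeborov\'a \cite{AFUZ} examined this question for rank-one matrix estimation with a sparse signal of density $\rho$. They solved the one-step replica symmetry breaking (1RSB) equations and found a glassy branch that persists slightly into the easy phase. At $\rho=0.08$, where $\D_{\rm alg}\simeq0.98\rho^2$, its zero-complexity states survive down to $0.951\rho^2$ and its last states of positive complexity down to $0.903\rho^2$. They also found that accounting for these states does not improve AMP, and they left the threshold of Monte Carlo open.

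The optimality of AMP has since been proved in large classes of algorithms \cite{CMW,MW,Li}, most recently among polynomials of degree $o(N)$ under a stability condition \cite{FJSW}. Less is known about glassiness and sampling. A gap between sampling and message passing was obtained by methods of statistical physics in the spiked matrix-tensor model \cite{Marvels} and in planted coloring \cite{ART}. Rigorous barriers in sparse matrix estimation concern configurations of prescribed support size. At linear sparsity, Ref.~\cite{GJS} finds one at low temperature for $\D\ge\rho^{a}$ with $a<4-2\sqrt2$, which is inside the hard phase. At sublinear sparsity, Ref.~\cite{BWZ} finds free-energy wells in the hard regime, and Ref.~\cite{CSZ} shows that low-temperature chains remain slow a polynomial factor into the easy one. These bounds use initial conditions adapted to the disorder. Bounds from a natural, or cold, start are known in other models, such as planted clique \cite{CMZ}, but are much scarcer; see the discussion in \cite{DS}.

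Here we work with the posterior of Ref.~\cite{AFUZ} itself. We compute the complexity of its metastable states at low noise and show that they never disappear. We locate the point where they become collectively unstable towards the signal, and find it exponentially small in $1/\rho$. Finally we prove a cold-start lower bound for Monte Carlo in an exponentially wide part of the easy phase. To our knowledge all three results are new, including at the heuristic level.

Several ideas are borrowed. The random-energy structure of sparse quadratic forms is known from the large average submatrix problem \cite{BDN,EKPZ}. Slow mixing was deduced from gapped states for the Sherrington-Kirkpatrick model in \cite{Sellke}. The passage from a barrier to an escape time is standard \cite{BGJ}. Our cold-start argument is a nonlinear, finite-$N$ relative of the bound of Cugliandolo, Dean and Kurchan \cite{CDK}, which controls violations of the fluctuation-dissipation theorem by the entropy production.

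Sections \ref{sec:model} and \ref{sec:bayes} define the model and the dynamics, and Section \ref{sec:results} states the results. The static results are proved in Section \ref{sec:static} and the dynamical one in Section \ref{sec:dyn}. Section \ref{sec:concl} discusses what remains open.

\section{Model}\label{sec:model}

The signal $z\in\{0,\pm1\}^N$ has independent entries, equal to $\pm1$ with probability $\rho/2$ each and to $0$ otherwise, with $\rho\le1/2$. One observes
\begin{equation}
Y=\frac{zz^{T}}{\sqrt N}+\sqrt\D\,G .
\end{equation}
The matrix $G$ is symmetric and independent of $z$. Its entries on and above the diagonal are independent centered Gaussians, of variance $1$ off the diagonal and $2$ on it. Apart from this convention for the diagonal, this is the model of \cite{AFUZ}.

The natural scales at low noise are
\begin{equation}
\La=\ln\frac1\D,\qquad n=N\D\La,\qquad M=N\D\La^2 .
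\end{equation}
Glassy configurations will have of order $n$ active (nonzero) sites and log-weight of order $M$. We also set $\ell=\ln[2(1-\rho)/\rho]$ and $\alpha=\ell/\La$.

The limit $N\to\infty$ is always taken first, at fixed $\rho$ and $\D$. The abbreviation whp means with probability tending to one in this limit.

\section{Bayesian inference and Monte Carlo dynamics}\label{sec:bayes}

For $x\in\{0,\pm1\}^N$ define the size $t(x)=|x|^2/n$ and the magnetization $m(x)=x\cdot z/N$. The posterior is $\mu(x)\propto e^{H(x)}$, where $H=H_0+V$ and
\begin{equation}\label{eq:H}
H_0=U-M\Big(\alpha t+\frac{t^2}4\Big),\qquad
U(x)=\frac{x^TGx}{2\sqrt{N\D}},\qquad V=\frac{Nm^2}{2\D}.
\end{equation}
The process $U$ is centered Gaussian, with
\begin{equation}\label{eq:cov}
\E\,U(x)U(y)=\frac M2\Big(\frac{x\cdot y}{n}\Big)^2 .
\end{equation}
We write $\mu_0\propto e^{H_0}$ for the measure without the signal term. It is independent of $z$.

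A step of the heat-bath chain picks a uniformly random site and resamples it from its conditional law under $\mu$. A sweep consists of $N$ steps. More generally, a \emph{local chain} is a Markov chain that leaves $\mu$ invariant and changes at most one coordinate per step.

As a benchmark, recall that for $\D<\rho^2$ the top eigenvector of $Y$ has limiting squared cosine $1-\D/\rho^2$ with $z$ \cite{BGN}, and that AMP can be started from it \cite{MV}. For $\D\le\rho^2/100$, say, power iteration from a random vector finds this eigenvector with $O(\ln N)$ matrix-vector products. The region $\D\ll\rho^2$ is thus deep in the easy phase.

\section{Summary of main results}\label{sec:results}

Let $\partial_\delta x$ be the set of configurations that differ from $x$ in exactly $\lfloor\delta n\rfloor$ coordinates. We call $x$ a \emph{$\delta$-trap} if
\begin{equation}
|x\cdot z|\le N^{2/3}\qquad\text{and}\qquad\mu(\partial_\delta x)\le e^{-\delta^2M}\mu(x).
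\end{equation}
By invariance of $\mu$, a local chain started at $x$ lies in $\partial_\delta x$ at any given step with probability at most $e^{-\delta^2M}$. Hence whp it stays within distance $\delta n$ of $x$ for $e^{\delta^2M/2}$ steps. Traps are therefore metastable states of exponential lifetime that are uncorrelated with the signal.

\begin{theorem}[Complexity]\label{th1}
Let $\D\to0$, with $\rho$ fixed or varying, so that $\alpha$ tends to a limit in $[0,1)$, again denoted $\alpha$. For $t>0$ and $w\in\mathbb R$ consider the conditions
\begin{equation}\label{eq:region}
t>2\big(1+\sqrt{1-\alpha}\big)^2,\qquad w>-\frac{\alpha t}2,\qquad
\Sigma(t,w):=t-\Big(\frac wt+\alpha+\frac t4\Big)^2>0 .
\end{equation}
Let $\mathcal N$ be the number of $\delta$-traps with $|t(x)-t|\le\delta$ and $|H(x)/M-w|\le\delta$, and let $\mathcal N_{\rm tot}$ be the number of all $\delta$-traps. Given $\epsilon>0$, for $\delta$ small enough and then $\D$ small enough, whp:

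(a) if \eqref{eq:region} holds, then $|M^{-1}\ln\mathcal N-\Sigma(t,w)|\le\epsilon$;

(b) if one of the inequalities \eqref{eq:region} is strictly reversed, then $\mathcal N=0$;

(c) $|M^{-1}\ln\mathcal N_{\rm tot}-(4-2\alpha)|\le\epsilon$.
\end{theorem}

A ball of radius $2\delta n$ contains $e^{O(\delta)M}$ configurations, so the same exponents count traps with disjoint neighborhoods. The scaling $\D=\rho^a$ gives $\alpha=1/a$, which covers the hard phase ($1<a<2$) and the easy phase ($a>2$). The value $\alpha=0$ includes $\D\to0$ at any fixed $\rho$. In that case, maximizing over $t$ and introducing the Parisi parameter $s=-\partial\Sigma/\partial w$ gives
\begin{equation}
t=\frac2{s(1-s)},\qquad \Sigma=\frac{2-3s}{s(1-s)^2},\qquad \frac12<s<\frac23 .
\end{equation}

Individual traps exist at arbitrarily low noise. A different question is whether the glass as a whole is stable against developing a magnetization.

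\begin{theorem}[Stability of the glass]\label{th2}
For every $\epsilon>0$ there is $\rho_0>0$ with the following property. Let $\rho<\rho_0$, $\D\le\rho$ and $0<m_0\le\rho\D^2$, and let $\bar\mu$ be $\mu$ conditioned on $|m|\le m_0$. Then for some $c>0$ independent of $N$, whp:

(a) If $\rho\ln(1/\D)\le\frac16-\epsilon$, then $\bar\mu(|m|\ge m_0/2)\le e^{-cN}$. Every local chain started from $\bar\mu$ or from $\mu_0$ keeps $|m|\le m_0$ for $e^{cN/2}$ steps.

(b) If $\rho\ln(1/\D)\ge\frac16+\epsilon$, then $\bar\mu(|m|\le m_0/2)\le e^{-cN}$.
\end{theorem}

The unmagnetized glass thus loses its stability at
\begin{equation}
\D_{\rm glass}=\exp\Big[-\frac{1+o(1)}{6\rho}\Big],\qquad\rho\to0 .
\end{equation}
The mechanism is as follows. A state with susceptibility $\chi$ along $z$ is stable when $\chi<\D$. The replica symmetric paramagnet has $\chi=\rho^2$. The dominant glassy states instead shrink to a density $9\D\La$ of active sites and have $s=2/3$, so that $\chi=\rho\cdot\frac23\cdot9\D\La$. The ratio $\chi/\D$ then grows only logarithmically as the noise decreases.

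A barrier in equilibrium does not by itself constrain a chain that starts far from equilibrium. The last result covers this case.

\begin{theorem}[Cold start]\label{th3}
There is an absolute constant $\D_0>0$ with the following property. Let $e^{-1/(100\rho)}\le\D\le\D_0$. Let $(X_j)$ be the heat-bath chain, with $X_0$ independent of $z$ given $G$. Then there is $C=C(\rho,\D)$ such that, for $1\le T\le\ln^2N$ and $\ln^2N\le Q\le\sqrt N$,
\begin{equation}\label{eq:cold}
\Pb\Big(\max_{j\le NT}N\,m(X_j)^2\ge Q\Big)\le\frac{C\sqrt T}{\ln Q}+o(1),\qquad N\to\infty .
\end{equation}
In particular, if $T=o(\ln^2N)$, then whp $|m|\le N^{-1/4}$ during the first $T$ sweeps. Moreover, every estimator $\hat x$ with $|\hat x|^2\le N$ computed from this trajectory has $\hat x\cdot z/N\to0$ in probability.
\end{theorem}

The start may be the empty configuration, a uniform one, or a sample from the prior. Power iteration amplifies the initial overlap $N^{-1/2}$ exponentially in time. By \eqref{eq:cold}, Monte Carlo amplifies it by at most $e^{O(\sqrt T)}$, up to a factor $\ln N$.

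\section{The moment approach to the posterior measure}\label{sec:static}

In this section $o(1)$ denotes a quantity that vanishes when $N\to\infty$ and then $\La\to\infty$. We ignore integer roundings.

\subsection{Density of states}

Let $S_k=\{x:|x|^2=k\}$. We have $(N/k)^k\le\binom Nk\le\D^{-k}e^{N\D}$. Hence, for bounded $t$, choosing $tn$ new active sites and their signs has entropy $M[t+o(1)]$. Any choice made among $O(n)$ given sites has entropy only $o(1)M$.

\begin{lemma}\label{lem1}
Let $\La>1$.

(i) Whp, for all $k=tn\ge1$,
\begin{equation}\label{eq:dos}
\sum_{x\in S_k}\exp\frac{U(x)^2}{t^2M}\le\exp\Big\{M\Big[t+\frac{t+1}\La\Big]\Big\}.
\end{equation}

(ii) Fix $t>0$ and $0<u<t^{3/2}$. Whp, at least $\exp\{M[t-u^2/t^2-o(1)]\}$ configurations in $S_{tn}$ have $U\ge uM$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:cov}, $\E\exp[(1-1/N)U^2/(t^2M)]=\sqrt N$. By Markov's inequality and a union bound, whp the sum of these exponentials over $S_k$ is at most $N^2|S_k|$ for every $k$. Then $U^2/(t^2M)=O(N)$, so removing the factor $1-1/N$ costs only a constant. Finally, $|S_k|\le(2/\D)^ke^{N\D}$.

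(ii) Let $Z$ be the number of such configurations, so that $\E Z=\exp\{M[t-u^2/t^2+o(1)]\}$. If the supports of $x$ and $y$ share a fraction $q$ of their sites, then $U(x)$ and $U(y)$ have correlation at most $q^2$. Both then exceed $uM$ with probability at most $\exp[-2Mu^2/(t^2(1+q^2))]$. Given $x$, there are at most $\exp\{M[(1-q)t+o(1)]\}$ such $y$. Since $2q^2/(1+q^2)\le q$ and $u^2/t^2<t$,
\[
\frac{\E Z^2}{(\E Z)^2}\le\max_{0\le q\le1}\exp\Big\{M\Big[-qt+\frac{u^2}{t^2}\frac{2q^2}{1+q^2}+o(1)\Big]\Big\}=e^{o(1)M}.
\]
We boost this by concentration, as in \cite{Frieze}. By the Paley-Zygmund inequality, the $\lceil\E Z/2\rceil$-th largest value of $U$ on $S_{tn}$ is at least $uM$ with probability $e^{-o(1)M}$. This order statistic is a Lipschitz function of the underlying standard Gaussians, with squared constant $t^2M/2$. It is therefore whp at least $(u-o(1))M$. Applying this with a slightly larger $u$ proves (ii).
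\end{proof}

By \eqref{eq:dos}, the number of $x\in S_{tn}$ with $|U|\ge uM$ is at most $\exp\{M[t-u^2/t^2+(t+1)/\La]\}$. In particular $|U|\le Mt\sqrt{t+(t+1)/\La}$ everywhere.

\subsection{Glassy phase and complexity}

We prove Theorem \ref{th1}. Put $u=w+\alpha t+t^2/4$ and $\theta=\alpha+t/2$. Then $\Sigma=t-u^2/t^2$, and $\theta\La$ is the cost in \eqref{eq:H} of activating one more site. The first two conditions in \eqref{eq:region} are equivalent to
\begin{equation}\label{eq:gap}
t>2,\qquad\sqrt{2t}<\theta<2u/t .
\end{equation}
On a trap $V=o(N)$, so $U/M=u+O(\delta)+o(1)$ in the window considered. Lemma \ref{lem1}(i) gives the upper bound in (a), and also (b) when $\Sigma<0$.

\emph{Typical states are traps.} Assume \eqref{eq:region}. By Lemma \ref{lem1}, whp $e^{M[\Sigma+o(1)]}$ configurations $x\in S_{tn}$ have $u\le U(x)/M\le u+\delta/2$. Fix one $x\in S_{tn}$ and condition on a value of $U(x)$ in this window.

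Any $y\in\partial_\delta x$ is obtained in two stages. First one erases $\delta_1n$ active sites and flips the sign of $\delta_2n$ others, which gives a configuration $x'$. Then one activates $\delta_3n$ sites outside the support of $x$. Here $\delta_1+\delta_2+\delta_3=\delta$.

By \eqref{eq:cov}, $U(x')$ equals $[1-(\delta_1+2\delta_2)/t]^2U(x)$ plus a centered Gaussian of variance at most $t^2M/2$, independent of $U(x)$. There are only $e^{o(1)M}$ choices of $x'$. Outside an event of conditional probability $e^{-M[\delta^4-o(1)]}$, all these Gaussians are below $t\delta^2M$, and so
\begin{equation}\label{eq:inner}
U(x')-U(x)\le M\big[-2(\delta_1+2\delta_2)u/t+O(\delta^2)\big].
\end{equation}

The difference $W=U(y)-U(x')$ involves only entries of $G$ with an index outside the support of $x$. It is thus independent of $U(x)$, and its variance is at most $M\delta_3(t+\delta)$. Take $\sigma=\sqrt{2/t}<1$. Summing over the $y$ with given $(\delta_1,\delta_2,\delta_3)$, we get $\E\sum_ye^{\sigma W}\le\exp\{M[2\delta_3+O(\delta^2)+o(1)]\}$. By Markov's inequality, outside an event of probability $e^{-\delta^4M}$,
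\begin{equation}\label{eq:outer}
\sum_ye^{W}\le\Big(\sum_ye^{\sigma W}\Big)^{1/\sigma}\le\exp\big\{M[\delta_3\sqrt{2t}+O(\delta^2)]\big\}.
\end{equation}

The deterministic part of $H_0$ changes by $-M[(\delta_3-\delta_1)\theta+O(\delta^2)]$. If $|x\cdot z|\le N^{2/3}$, then $V(y)\le3\delta^2M$. There are $O(N^2)$ triples $(\delta_1,\delta_2,\delta_3)$, so altogether
\[
\frac1M\ln\frac{\mu(\partial_\delta x)}{\mu(x)}\le\max_{\delta_1+\delta_2+\delta_3=\delta}\Big[-\delta_1\Big(\frac{2u}t-\theta\Big)-\delta_2\frac{4u}t-\delta_3(\theta-\sqrt{2t})\Big]+O(\delta^2).
\]
By \eqref{eq:gap} this is below $-\delta^2$ for small $\delta$.

The expected number of $x$ in the window that violate \eqref{eq:inner} or \eqref{eq:outer} is at most $e^{M[\Sigma-\delta^4+o(1)]}$, which is negligible. The set of remaining $x$ depends only on $G$. Since $\E_z(x\cdot z)^2\le N$, whp at least half of them satisfy $|x\cdot z|\le N^{2/3}$. This proves (a).

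\emph{Instability to removal.} Let $x$ be any trap, with size $t\ge2\delta$ and $U(x)=uM$. Erase $\delta n$ of its active sites at random. On average $U$ becomes $(1-\delta/t)^2U(x)+o(N)$, and $V$ decreases by at most $o(N)$. No point of $\partial_\delta x$ has larger $H$ than $x$, so
\[
-(2\delta/t-\delta^2/t^2)\,u+\delta\theta-\delta^2/4\le o(1).
\]
It follows that $2u/t\ge\theta-\delta$. This proves (b) when $w<-\alpha t/2$.

Together with Lemma \ref{lem1}(i), it also bounds $M^{-1}\ln\mathcal N_{\rm tot}$ by $\max_t(t-\theta^2/4)+O(\delta)+o(1)$. Sizes below $2\delta$ contribute only $e^{O(\delta)M}$ configurations. The maximum equals $4-2\alpha$ and is attained at $t=8-2\alpha$. The point with this $t$ and $w=-\alpha t/2$ lies in the closure of the region \eqref{eq:region} and has $\Sigma=4-2\alpha$. Hence (a) gives the matching lower bound, which proves (c).

\emph{Instability to addition.} Let $t<2(1+\sqrt{1-\alpha})^2$. There is $g\in(0,\sqrt{2t})$ such that
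\[
\kappa:=1-\frac{g^2}{2t}+g-\theta>0 .
\]
Indeed, $g=t$ works if $t<2$, and $g$ close to $\sqrt{2t}$ works otherwise.

For a fixed $x$ of size $t+O(\delta)$, the fields $h_i=(Gx)_i/\sqrt{N\D}$ on inactive sites are independent Gaussians of variance $t(x)\La$. The number of them with $|h_i|\ge g\La$ is binomial, with mean $n\exp\{\La[1-g^2/(2t)+O(\delta)+o(1)]\}\gg M$. By a Chernoff bound, whp this number is at least half its mean for all the $e^{O(M)}$ such $x$ simultaneously.

Activate $\delta n$ of these sites with the signs of their fields, and call the added vector $v$. There are at least $\exp\{\delta M[1-g^2/(2t)-O(\delta)-o(1)]\}$ choices of $v$. For each of them, Lemma \ref{lem1}(i) gives
\[
U(x+v)-U(x)=\sum_iv_ih_i+U(v)\ge\delta gM-2\delta^{3/2}M .
\]
If $|x\cdot z|\le N^{2/3}$, we obtain $\mu(\partial_\delta x)/\mu(x)\ge\exp\{\delta M[\kappa-O(\sqrt\delta)-o(1)]\}>1$. So $x$ is not a trap, and (b) is proved. \qed

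\subsection{Stability of the glass against the signal}

Near $\D_{\rm glass}$ the barrier is much smaller than the error terms of Lemma \ref{lem1}. We therefore compute the response to a small field directly. Let
\[
A_N(h)=\frac1N\ln\mu_0\big(e^{Nhm}\big),\qquad\chi=6\rho\D\La .
\]

\begin{lemma}\label{lem2}
Fix $0<h\le\D$.

(i) If $\La$ exceeds an absolute constant, then whp $A_N(h)\le3\chi h^2/2$.

(ii) For every $\eta>0$, if $1/\La$ and $\alpha$ are small enough in terms of $\eta$ alone, then whp $(1-\eta)\chi h^2/2\le A_N(h)\le(1+\eta)\chi h^2/2$.
\end{lemma}

\begin{proof}
Let $\av\cdot$ denote the average over independent replicas $x^1,x^2,\dots$ drawn from the measure proportional to $e^{H_0+Nhm}$. Put $R_{ab}=x^a\cdot x^b/n$, $m_a=m(x^a)$ and $F=\E A_N$, so that $F'=\E\av m$. In the proof of (ii), $o(1)$ also requires $\alpha\to0$. All estimates are uniform in $h\in[0,\D]$. Events whose probability vanishes as $N\to\infty$ do not affect the expectations below, because $R_{ab}$ is bounded and $\max|U|/M$ is bounded in $L^2$.

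\emph{Size and energy.} The field term is at most $tM/\La$ in absolute value. By \eqref{eq:dos}, up to errors that vanish as $\La\to\infty$, the configurations of size $t$ with $U\approx uM$ have total log-weight at most
\[
M\big[t-u^2/t^2+u-t^2/4-\alpha t\big],\qquad |u|\le t^{3/2}.
\]
At $\alpha=0$, the maximum of the bracket over $u$ is $t$ for $t\le4$ and $t^{3/2}-t^2/4$ for $t\ge4$. For $t\ge17$ this is below $-t^2/200$, while the errors are $O(t^{3/2}/\La)$. The empty configuration has weight one, so sizes above $17$ have exponentially small probability for any $\alpha\ge0$.

At $\alpha=0$ the bracket has its unique maximum $27/4$ at $(t,u)=(9,27)$. By Lemma \ref{lem1}(ii) this value is attained up to $o(1)$. In case (ii), therefore, $t=9+o(1)$ and $U/M=27+o(1)$ outside a set of exponentially small probability.

\emph{Overlaps.} Consider pairs of configurations with this size and energy and with $|R_{12}|=9q$. Their supports share at least $9qn$ sites. As in Lemma \ref{lem1}, the expected number of such pairs is at most
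\[
\exp\Big\{9M\Big[2-q-\frac2{1+q^2}+o(1)\Big]\Big\}=\exp\Big\{-9M\Big[\frac{q(1-q)^2}{1+q^2}-o(1)\Big]\Big\}.
\]
So in case (ii), $R_{12}$ is within $o(1)$ of $0$, $9$ or $-9$.

Gaussian integration by parts gives $\E\av U=\frac M2\E\av{R_{11}^2-R_{12}^2}$, whence $\E\av{R_{12}^2}=27+o(1)$. The values $\pm9$ thus have total probability $1/3+o(1)$. With $p_-=\E\av{\mathbf 1_{R_{12}<-8}}$,
\begin{equation}\label{eq:R}
\E\av{R_{11}-R_{12}}=6+18p_-+o(1).
\end{equation}

\emph{Response.} Let $f(x^1,x^2)$ satisfy $|f|\le1$, and regard $\Gamma(z_i)=\av{fx^1_i}$ as a function of a real variable $z_i$. Since $\Gamma''=O(h^2)$, averaging over $z_i$ gives
\[
\E\,z_i\Gamma(z_i)=\tfrac\rho2[\Gamma(1)-\Gamma(-1)]=\rho\,\E\,\Gamma'(z_i)+O(\rho h^2).
\]
Summing over $i$ and using $h\le\D$, we find
\begin{equation}\label{eq:ibp}
\E\av{fm_1}=\rho\D\La h\,\big[\E\av{f\,(R_{11}+R_{12}-2R_{13})}+O(1/\La)\big].
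\end{equation}
For $f=1$ this reads $F'=\rho\D\La h\,[\E\av{R_{11}-R_{12}}+O(1/\La)]$. As $\av{R_{12}}=|\av x|^2/n\ge0$, we get $F'\le(17+o(1))\rho\D\La h$. The Gaussian Poincar\'e inequality in $G$ and the Efron-Stein inequality in $z$ give $\mathrm{Var}\,A_N(h)=O(1/N)$. This proves (i).

\emph{Negative overlaps.} It remains to remove $p_-$, which we do by a simple case of the Ghirlanda-Guerra argument \cite{Panchenko}. Put $r(h)=\E\av{|m-F'(h)|}$. We claim that $\int_0^\D r(h)\,dh\to0$ as $N\to\infty$.

For the thermal fluctuations, $\int\av{(m-\av m)^2}\,dh=N^{-1}\int A_N''\,dh\le2/N$. For the sample-to-sample ones, convexity gives, for any $\zeta>0$,
\[
|A_N'(h)-F'(h)|\le F'(h+\zeta)-F'(h-\zeta)+\frac1\zeta\sum_{h'\in\{h,\,h\pm\zeta\}}|A_N(h')-F(h')| .
\]
The expected integral of the right side is at most $4\zeta+O(N^{-1/2}/\zeta)$. This proves the claim.

Now take $f=\mathbf 1_{R_{12}<-8}$ and add \eqref{eq:ibp} to its counterpart for $m_2$. The left side is $2p_-F'+O(r)$. The bracket on the right is
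\[
n^{-1}\E\av{f\,(x^1+x^2)\cdot(x^1+x^2-2x^3)}+o(1).
\]
It is $o(1)$, because $|x^1+x^2|^2=o(1)n$ when $f=1$. Since $F'\ge5\rho\D\La h$ by \eqref{eq:R}, we obtain $p_-\chi h\le o(1)\chi h+O(r)$. Hence $F'=(1+o(1))\chi h+O(r)$. Integration over $h$ and concentration of $A_N$ give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Since $\D\le\rho$, $\La$ is large when $\rho$ is small. If $\rho\La\le1/20$, set $\chi_+=3\chi$. Otherwise $\alpha\le20\rho\ell$ is small, and we set $\chi_\pm=(1\pm\eta)\chi$ with $\eta$ small in terms of $\epsilon$.

By Lemma \ref{lem2} and the symmetry $x\to-x$, for each fixed $a\in(0,m_0]$ we have whp $\mu_0(|m|\ge a)\le2e^{-Na^2/(2\chi_+)}$. Let $\mathcal Z(I)=\mu_0(e^V\mathbf 1_{|m|\in I})$, which is proportional to $\mu(|m|\in I)$. Cutting an interval $I\subset[0,m_0]$ into short pieces gives, whp,
\begin{equation}\label{eq:Z}
\frac1N\ln\mathcal Z(I)\le\max_{a\in I}\frac{a^2}2\Big(\frac1\D-\frac1{\chi_+}\Big)+\text{an arbitrarily small constant}.
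\end{equation}

(a) Here $\chi_+<\D$, so $\mathcal Z([m_0/2,m_0])$ is exponentially small. On the other hand $\mathcal Z([0,m_0])\ge\mu_0(|m|\le m_0)\to1$. This gives the bound on $\bar\mu$.

Both $\bar\mu$ and $\mu_0$ are bounded pointwise by the invariant measure $2e^V\mu_0$. At each step the chain therefore has $|m|\in[m_0/2,m_0]$ with exponentially small probability. It cannot jump over this interval, so a union bound over steps completes (a).

(b) Put $\zeta=2\sqrt\eta$ and define $h$ by $(1+\zeta)\chi_+h=m_0$. We apply the exponential Chebyshev inequality with Lemma \ref{lem2} at the fields $(1\pm\zeta)h$. It shows that the values $|m-\chi_+h|>\zeta\chi_+h$ contribute at most $2\exp[N\chi_+h^2(1-\zeta^2)/2]$ to $\mu_0(e^{Nhm})$. The total is at least $\exp[N\chi_-h^2/2]$, which is exponentially larger.

The window $|m-\chi_+h|\le\zeta\chi_+h$ therefore has $\mu_0$-mass at least $\frac12\exp[N(\chi_-h^2/2-hm_0)]$. Consequently
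\[
\frac1N\ln\mathcal Z([0,m_0])\ge\frac{m_0^2}2\Big(\frac{1-O(\zeta)}\D-\frac{1+O(\zeta)}\chi\Big).
\]
Since $\chi\ge(1+6\epsilon)\D$, for small $\eta$ this strictly exceeds the bound \eqref{eq:Z} for $I=[0,m_0/2]$.
\end{proof}

\section{Dynamics from a cold start}\label{sec:dyn}

We prove Theorem \ref{th3}. The idea is that a reversible chain can accumulate information on $z$ only while it is out of local equilibrium. The logarithm of this information grows at most at the square root of the entropy production rate per site. The total entropy production per site is bounded, so the growth over $T$ sweeps is $O(\sqrt T)$.

Constants $c,C$ may now depend on $\rho$ and $\D$, and $o(1)$ refers to $N\to\infty$. We fix $G$ with $\|G\|\le3\sqrt N$ and $\max_i|G_{ii}|\le N^{1/4}$, so that $|H_0|\le CN$. We also assume property \eqref{eq:fields} below. All of these hold whp. Write $b=x\cdot z/\sqrt N$, so that $V=b^2/(2\D)$.

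Let $\Pb^0$ be the joint law of $z$, the update sites and the trajectory when the chain uses $H_0$ instead of $H$. Under $\Pb^0$ the trajectory is independent of $z$. Let $J_0=NT_0$, with a constant $T_0$ chosen below. Let $J=NT$, where we may assume $T\ge T_0$. Define
\[
\tau=\min\{j\ge J_0:\ b(X_j)^2\ge Q\ \text{ or }\ |X_j|^2>70n\}.
\]
From now on $\Pb$ is the law of the chain that uses $H$ until time $\tau$ and $H_0$ afterwards. It agrees with the true chain up to $\tau$.

Let $K_j$ be the relative entropy of $\Pb$ with respect to $\Pb^0$ up to step $j$. For observables $f$ and events $\mathcal A$ of the first $j$ steps we use the standard inequalities
\begin{equation}\label{eq:ent}
\E f\le K_j+\ln\E^0e^f,\qquad \Pb(\mathcal A)\le\frac{K_j+\ln2}{\ln[1/\Pb^0(\mathcal A)]}.
\end{equation}

\subsection{The initial transient}

One update changes $V$ by at most $C(1+|b|)/\sqrt N\le C$. The relative entropy between the two update rules is therefore at most $C(1+b^2)/N$. Since $\E^0e^{b^2/4}\le\sqrt2$, \eqref{eq:ent} gives $K_{j+1}\le K_j+C(1+K_j)/N$. Between $J_0$ and $\tau$ we have $b^2<Q$. Hence
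\begin{equation}\label{eq:K}
K_{J_0}\le C,\qquad K_J\le CTQ=o(N).
\end{equation}
Under $\Pb^0$, the event that $b^2\ge Q$ at some step $j\le J_0$ has probability at most $CNe^{-Q/2}$. By \eqref{eq:ent} its probability under $\Pb$ is $o(1)$.

Next we control the size. If $\D_0$ is small enough, then whp every $x$ with $|x|^2=k=tn\ge64n$ satisfies
\begin{equation}\label{eq:fields}
\#\big\{i:\ |(Gx)_i|>3.6\,\La\sqrt{tN\D}\big\}\le k/2 .
\end{equation}
Otherwise some $v\in S_{k/2}$ has $v^TGx>1.8\,k\La\sqrt{tN\D}$. This Gaussian has variance at most $k^2$, so the event has probability at most $e^{-1.62k\La}$. There are at most $e^{1.6k\La}$ pairs $(x,v)$, which proves \eqref{eq:fields}.

Under $\Pb^0$, a site outside the set in \eqref{eq:fields} is active after its update with probability at most $\exp[\La(3.6\sqrt t-t/2)+o(1)]\le\D^3$. Above $64n$, the expected change of $|X_j|^2$ in one step is thus at most $\D^3-k/(2N)\le-\D\La$. The increments are bounded by one, so for a small fixed $\kappa>0$,
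\[
\E^0e^{\kappa|X_{j+1}|^2}\le e^{-c}\,\E^0e^{\kappa|X_j|^2}+e^{\kappa(64n+1)} .
\]
For $T_0$ large enough this gives $\Pb^0(|X_j|^2>70n)\le e^{-cN}$ for all $j\ge J_0$. By \eqref{eq:ent} and \eqref{eq:K}, under $\Pb$ the size whp stays below $70n$ on $[J_0,J]$.

It remains to bound the probability that $J_0<\tau\le J$ and $b(X_\tau)^2\ge Q$.

\subsection{Entropy production}

Condition on the sequence of update sites, and let $p^0_j$ be the law of $X_j$ under $\Pb^0$. It depends only on the first $j$ sites. For a configuration $x$ and a site $i$, let $\pi_i(a)$ and $\gamma_i(a)$ be the conditional probabilities of $x_i=a$ given the other coordinates, under $\mu_0$ and under $p^0_j$ respectively. Set
\[
d_i=\sum_a|\gamma_i(a)-\pi_i(a)|,\qquad v_i=\sum_aa\,[\gamma_i(a)-\pi_i(a)],\qquad D_j(x)^2=\frac1N\sum_id_i^2 .
\]
Thus $D_j$ measures the distance from local equilibrium. We claim that
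\begin{equation}\label{eq:prod}
\sum_{j<J}\E\,D_j(X_j)^2\le CN .
\end{equation}

Put $f_j=p^0_je^{-H_0}$. Suppose step $j+1$ updates site $i$, and let $a$ be the old value at that site. Then $f_{j+1}(X_{j+1})/f_j(X_j)=\pi_i(a)/\gamma_i(a)$. Under $\Pb^0$ and given $X_{j+1},\dots,X_J$, the value $a$ has law $\gamma_i$. Moreover $\sum_a\sqrt{\gamma_i(a)\pi_i(a)}\le e^{-d_i^2/8}$.

Write $d^{(j)}$ for this $d_i$, which does not depend on $a$. Integrating out $X_0,X_1,\dots$ in turn gives
\[
\E^0\Big[\exp\Big(\frac18\sum_{j<J}(d^{(j)})^2\Big)\sqrt{\frac{f_J(X_J)}{f_0(X_0)}}\,\Big]\le1 .
\]
We now apply \eqref{eq:ent}. We have $\ln f_0\le CN$. Also $\E[-\ln f_J(X_J)]\le CN+K_J$, by \eqref{eq:ent} and $\E^0[1/p_J^0(X_J)]\le3^N$. Therefore $\E\sum_j(d^{(j)})^2\le CN$. The site updated at step $j+1$ is uniform and independent of the past, so this is \eqref{eq:prod}.

\subsection{Growth of the information}

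Still conditioning on the sites, define for $j\ge J_0$
\[
p_j(z,x)=\Pb(z,\ X_j=x,\ \tau>j),\qquad q_j(z,x)=P_X(z)\,e^{V}p_j^0(x),\qquad\phi_j=\ln\frac{p_j}{q_j},
\]
where $P_X$ is the prior. Let $p'_{j+1}(z,x)=\Pb(z,\ X_{j+1}=x,\ \tau>j)$. Both $p_j$ and $p'_{j+1}$ are supported on
\[
\mathcal D=\{(z,x):\ |x|^2\le70n+1,\ b^2\le2\sqrt N\}.
\]

Here we use the hypothesis $\rho\La\le1/100$. For $|x|^2\le70n+1$ and $|h|\le1$,
\[
\E_ze^{hx\cdot z}\le e^{0.55\rho|x|^2h^2}\le e^{0.39N\D h^2}.
\]
Hence $P_X(b^2\ge y)\le2e^{-0.64y/\D}$ for $y\le2\sqrt N$. This decay beats the factor $e^V=e^{0.5b^2/\D}$. Let $b'=\omega(x)\cdot z$, where $\omega(x)$ is any unit vector, so that $\E_ze^{b'^2/4}\le\sqrt2$. By H\"older's inequality there is $c_0>0$ with
\begin{equation}\label{eq:qtail}
\sum_{\mathcal D}q_j\,e^{c_0(b^2+b'^2)}\le C .
\end{equation}

Our measure of information is
\[
\mathcal G_j=\sum_{z,x}p_j\Psi(\phi_j),\qquad\Psi(\phi)=\ln\big[1+\ln(1+e^\phi)\big].
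\]
Direct differentiation shows that
\[
\ln(1+\phi_+)\le\Psi\le1+\phi_+,\qquad0<\Psi'\le\frac1{1+\phi_+},\qquad|\Psi''|\le\Psi' .
\]
The last bound makes $y\mapsto y\Psi(\ln y)$ convex. Since $V\ge0$ and $K_{J_0}\le C$, we have $\E\,\mathcal G_{J_0}\le C$.

Suppose step $j+1$ updates site $i$. Let $\mathcal F$ be the set of three configurations that agree with $x$ off $i$, and let $V_a$ be the value of $V$ when $x_i=a$. The two update rules give
\[
\frac{p'_{j+1}(z,x)}{q_{j+1}(z,x)}=e^{\xi}\,\frac{p_j(z,\mathcal F)}{q_j(z,\mathcal F)},\qquad e^\xi=\frac{\sum_a\gamma_i(a)e^{V_a}}{\sum_a\pi_i(a)e^{V_a}} .
\]
The quantity $\xi$ is constant on $\mathcal F$. Jensen's inequality on each $\mathcal F$ therefore yields
\begin{equation}\label{eq:dpi}
\sum p'_{j+1}\Psi\Big(\ln\frac{p'_{j+1}}{q_{j+1}}\Big)\le\sum p_j\Psi(\phi_j+\xi).
\end{equation}
In local equilibrium $\xi=0$, and the information cannot increase. In general $V_a-V=bz_i(a-x_i)/(\D\sqrt N)+O(1/N)$, so $|\xi|\le C$ and
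\[
\xi\le e^\xi-1=\frac{b\,z_iv_i}{\D\sqrt N}+O\Big(\frac{d_i(1+b^2)}N\Big),\qquad\xi^2=O\Big(\frac{d_i(1+b^2)}N\Big).
\]
Also $\Psi(\phi+\xi)\le\Psi(\phi)+\Psi'(\phi)(\xi+C\xi^2)$.

We now average over $i$, on which $p_j$ and $\phi_j$ do not depend. Take $\omega=v/|v|$, and note that $|v|\le\sqrt ND_j$ and $\sum_id_i\le ND_j$. The right side of \eqref{eq:dpi} is then on average at most
\[
\mathcal G_j+\frac CN\sum p_j\,D_j\,\Psi'(\phi_j)\,(1+b^2+b'^2).
\]
Put $W=[c_0(b^2+b'^2)-\phi_j]_+$. The bound on $\Psi'$ gives $\Psi'(\phi_j)(1+b^2+b'^2)\le C(1+W)$, and \eqref{eq:qtail} gives $\sum p_je^W\le C$. By the Cauchy-Schwarz inequality, the increment is at most $(C/N)(\sum p_jD_j^2)^{1/2}$.

The left side of \eqref{eq:dpi} is at least $\mathcal G_{j+1}+\mathcal E_{j+1}$, where $\mathcal E_{j+1}$ is the part of the sum over $\mathcal B=\mathcal D\cap\{b^2\ge Q\}$. Summing over $j$ and using \eqref{eq:prod},
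\begin{equation}\label{eq:final}
\sum_{J_0<j\le J}\E\,\mathcal E_j\le C+\frac CN\sqrt{J}\,\Big(\sum_{j<J}\E D_j(X_j)^2\Big)^{1/2}\le C\sqrt T .
\end{equation}

By \eqref{eq:qtail}, $q_j(\mathcal B)\le Ce^{-c_0Q}$. The points of $\mathcal B$ with $p'_j/q_j\le e^{c_0Q/2}$ therefore carry total $p'$-mass at most $CJe^{-c_0Q/2}=o(1)$, summed over all steps. At every other point of $\mathcal B$, $\Psi\ge\ln(1+c_0Q/2)$. With \eqref{eq:final} we conclude that
\[
\Pb\big(J_0<\tau\le J,\ b(X_\tau)^2\ge Q\big)\le\frac{C\sqrt T}{\ln Q}+o(1),
\]
which proves \eqref{eq:cold}.

Finally, take $Q=\sqrt N$ and $T=o(\ln^2N)$. Then whp $\tau>J$, so the stopped chain coincides with the true one. For any estimator based on the trajectory, $\Pb^0(|\hat x\cdot z|\ge\epsilon N)\le2e^{-\epsilon^2N/2}$. By \eqref{eq:ent} and \eqref{eq:K}, this event has vanishing probability under $\Pb$ as well. \qed

\section{Conclusion}\label{sec:concl}

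For sparse signals, the glassiness found in \cite{AFUZ} is not confined to a neighborhood of the hard phase. The posterior has $\exp\{N\D\ln^2(1/\D)[4-2\alpha+o(1)]\}$ uninformative metastable states at arbitrarily low noise. They form a stable phase down to $\ln(1/\D)\simeq1/(6\rho)$, whereas AMP already succeeds at $\ln(1/\D)\simeq2\ln(1/\rho)$. For $\ln(1/\D)$ up to $1/(100\rho)$, Monte Carlo from a cold start also lacks the exponential amplification of the signal on which efficient algorithms rely.

These results have three limitations. First, they are asymptotic, and do not give the numerical thresholds at a moderate density such as $\rho=0.08$. Second, Theorem \ref{th2}(b) is local: it shows that the barrier at zero magnetization disappears, and not that Monte Carlo then succeeds. Third, exponential trapping is proved only from the traps and from the initial laws of Theorem \ref{th2}. From a cold start we obtain order $\ln^2N$ sweeps, with an unoptimized constant $1/100$, and recovery in polynomial time is not excluded. Our argument uses only that the total entropy production is $O(N)$. A longer time scale would seem to require quantitative control of aging in the signal-free glass.

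\end{document}
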